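\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Base loci on abelian varieties via differentiation]{Singularities of base loci on abelian varieties via differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pareschi's theorem on complete linear systems on a complex abelian variety: the base ideal has log canonical threshold $1$ if there is a fixed divisor, and greater than $1$ otherwise. Generic vanishing, the Fourier--Mukai transform and theta groups are replaced by Hodge symmetry and the Leibniz rule.
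\end{abstract}

\maketitle

Koll\'ar showed, by means of a vanishing theorem, that a principally polarized abelian variety $(A,\Theta)$ is a log canonical pair \cite[Theorem 17.13]{kol}. Finer results on singularities of divisors on abelian varieties, beginning with the theorem of Ein and Lazarsfeld \cite{el}, have mostly been obtained through generic vanishing, see e.g.\ \cite{hac}, \cite{dh}. Recently Pareschi \cite{par} carried this circle of ideas over to base loci.

The purpose of this note is to give a simpler proof of his result. All varieties are complex. Let $L$ be a line bundle on an abelian variety $A$, with $H^0(A,L)\neq 0$, and let $\fb_L\subset\OO_A$ be the ideal sheaf generated by the local equations of the divisors in $|L|$. By convention $\lct(\OO_A)=+\infty$.

\begin{introtheorem}[Pareschi]
If the base locus of $|L|$ has a divisorial component, then $\lct(\fb_L)=1$. Otherwise $\lct(\fb_L)>1$.
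\end{introtheorem}

As in \cite{par}, passing to an isogenous abelian variety gives the following consequence, where $t_x$ stands for translation by $x$. For $L=\OO_A(\Theta)$ it concerns intersections of translates of a theta divisor.

\begin{introcorollary}[Pareschi]
Let $H\subset A$ be a finite subgroup and put $\fa=\sum_{x\in H}\fb_{t_x^*L}$. If the zero locus of $\fa$ has a divisorial component, then $\lct(\fa)=1$. Otherwise $\lct(\fa)>1$.
\end{introcorollary}

The bound $\lct(\fb_L)\ge 1$ is a quick consequence of Nadel vanishing, both in \cite{par} and here. The substance of the Theorem is the strict inequality, that is, the triviality of the multiplier ideal $\J=\J(\fb_L)$ in the absence of fixed divisors. The argument of \cite{par}, the only earlier one we are aware of, applies to $L\otimes\J$ the decomposition theorem of Chen and Jiang \cite{cj}, which rests on the generic vanishing theory of Green--Lazarsfeld and Hacon. The outcome is then identified by means of Mumford's theta group and the Fourier--Mukai transform.

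We use none of these tools, nor the results of \cite{el}. Instead, for $L$ ample, we compute the cup product
\[
H^0(A,L\otimes\J)\otimes H^1(A,\OO_A)\longrightarrow H^1(A,L\otimes\J)
\]
in two ways. It is always \emph{surjective}, by Hodge symmetry on a double cover. If there is no fixed divisor it is also \emph{zero}, because the first derivatives of the sections of $L$ lie in $\J$. Hence $H^1(A,L\otimes\J)=0$. This is the vanishing that Nadel's theorem fails to give at the exponent $1$, and with it Koll\'ar's original argument proves the strict inequality as well.

What is new is this combination. The individual steps have known antecedents, but each takes only a few lines and is proved below. Lemma \ref{lem:kollar} is Koll\'ar's argument, in the form given in \cite[\S10.1]{laz}. In Lemma \ref{lem:onto} the use of a cyclic cover comes from Esnault--Viehweg \cite[\S3]{ev} and is shared with \cite{par}, while the manipulation of holomorphic forms goes back to Green--Lazarsfeld \cite{gl} (compare \cite[Lemma 1.8]{el}). Much more general surjectivity theorems are found in \cite{dps} and \cite[Theorem B]{lp}. Lemma \ref{lem:der} is the simplest case of the comparison between Jacobian and multiplier ideals due to Ein--Lazarsfeld--Smith--Varolin \cite[\S4]{elsv}. Finally, the relation between derivatives of sections and cup products is classical, see e.g.\ \cite[\S1]{wel}.

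The Theorem was motivated by Debarre's conjecture that the base scheme of $|L|$ is generically reduced along its components of codimension two. Proofs of that conjecture have since been given by Huang--Jiang \cite{hj} and Meng--Popa \cite{mp}. The present note is independent of those works.

\section{Background material on multiplier ideals and cup products}

\subsection{Notation}
Let $g=\dim A$. We fix linear coordinates $z_1,\dots,z_g$ on the universal cover of $A$, and write $\partial_j=\partial/\partial z_j$ and $dz=dz_1\wedge\dots\wedge dz_g$. We denote by $\varphi_L:A\to\Pic^0A$ the homomorphism $x\mapsto t_x^*L\otimes L^{-1}$. It is an isogeny when $L$ is ample \cite[\S2.4]{bl}.

\subsection{Multiplier ideals}\label{subs:mult}
Our reference is \cite[Chapter 9]{laz}. Let $\fa\subset\OO_A$ be a nonzero ideal sheaf and let $\mu:Y\to A$ be a log resolution of $\fa$. Write $\fa\cdot\OO_Y=\OO_Y(-F)$ with $F=\sum a_EE$, and let $K_Y=\sum k_EE$ be the divisor of the form $\mu^*dz$, which is effective and $\mu$-exceptional. For a rational number $c>0$ one has
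\[
\J(\fa^c)=\mu_*\OO_Y(K_Y-\lfloor cF\rfloor),\qquad
\lct(\fa)=\min_{a_E>0}\frac{k_E+1}{a_E}.
\]
Thus a local function $h$ lies in $\J(\fa)$ exactly when $\mu^*(h\,dz)$ vanishes to order at least $a_E$ along each $E$. The following facts can be read off from these formulas.

\smallskip
\noindent (a) $\J(\fa^c)=\OO_A$ if and only if $c<\lct(\fa)$.

\noindent (b) $\fa\subset\J(\fa^c)$ for $c\le 1$.

\noindent (c) If the zero locus of $\fa$ has a divisorial component, then $\lct(\fa)\le1$. Indeed its strict transform $E$ has $k_E=0$ and $a_E\ge1$.

\noindent (d) Pulling $\fa$ back by a surjective homomorphism of abelian varieties changes neither the threshold nor the existence of divisorial components. Indeed such a map is smooth, so $\mu$ pulls back to a log resolution with the same coefficients.

\smallskip
Since $\omega_A$ is trivial, Nadel's theorem \cite[Corollary 9.4.15]{laz} gives: \emph{if $L$ is ample, $L\otimes\fa$ is globally generated and $c<1$, then $H^i(A,L\otimes\J(\fa^c))=0$ for $i>0$.}

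\subsection{Cup products}\label{subs:cup}
For a coherent sheaf $\F$ on $A$ we write
\[
m_\F:H^0(A,\F)\otimes H^1(A,\OO_A)\longrightarrow H^1(A,\F)
\]
for the cup product. In \v Cech terms it multiplies a cocycle by a global section. In particular it is compatible with direct sums.

\smallskip
\noindent (a) Let $f:X\to A$ be a projective morphism and $\G$ a coherent sheaf on $X$. The natural map $H^1(A,f_*\G)\to H^1(X,\G)$ regards a cocycle on a cover $\{U_\alpha\}$ as a cocycle on $\{f^{-1}U_\alpha\}$. It is injective, and it sends $s\cup\xi$ to $s\cup f^*\xi$.

\smallskip
\noindent (b) Let $e_\alpha$ be local frames of $L$ on an open cover $\{U_\alpha\}$, with $e_\beta=\gamma_{\alpha\beta}e_\alpha$. Let $\xi_j\in H^1(A,\OO_A)$ be the class of the cocycle $\{\partial_j\gamma_{\alpha\beta}/\gamma_{\alpha\beta}\}$. The transition functions of $\varphi_L(x)$ are $t_x^*\gamma_{\alpha\beta}/\gamma_{\alpha\beta}$, so $\xi_j$ is the image of $\partial_j$ under the differential of $\varphi_L$ at the origin. Therefore, \emph{if $L$ is ample, then $\xi_1,\dots,\xi_g$ is a basis of $H^1(A,\OO_A)$.}

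\section{Proofs}

\subsection{Three preliminary lemmas}
We write $\fb=\fb_L$ and $\J=\J(\fb)$, and we use the notation of Subsection \ref{subs:mult} for a log resolution $\mu:Y\to A$ of $\fb$.

\begin{lemma}\label{lem:kollar}
Let $\I\subset\OO_A$ be a coherent ideal sheaf containing $\fb$. If $H^1(A,L\otimes\I)=0$, then $\I=\OO_A$.
\end{lemma}

\begin{proof}
Let $Z$ be the subscheme defined by $\I$. The restriction map $H^0(A,L)\to H^0(Z,L|_Z)$ is surjective by hypothesis, and it is zero because $\fb\subset\I$. So $H^0(Z,L|_Z)=0$, and by semicontinuity $H^0(Z,(t_x^*L)|_Z)=0$ for general $x\in A$. Thus a general translate of a nonzero section of $L$ vanishes on $Z$. Since a general translate does not vanish at a given point, $Z$ is empty.
\end{proof}

\begin{lemma}\label{lem:onto}
The map $m_{L\otimes\J}$ is surjective.
\end{lemma}

\begin{proof}
The line bundle $M=\mu^*L\otimes\OO_Y(-F)$ is globally generated, so by Bertini a general section of $M^{\otimes2}$ has smooth zero divisor. Its square root defines a smooth double cover $p:X\to Y$, and $p_*\omega_X=\omega_Y\oplus(\omega_Y\otimes M)$, see \cite[\S I.17]{bhpv}. (If $M$ is trivial then $X$ consists of two copies of $Y$, which does no harm.) Put $f=\mu\circ p$. Then $L\otimes\J\cong\mu_*(\omega_Y\otimes M)$ is a direct summand of $f_*\omega_X$. By Subsection \ref{subs:cup}(a), it is enough to prove the surjectivity of
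\begin{equation}\label{eq:cupX}
H^0(X,\omega_X)\otimes H^1(A,\OO_A)\longrightarrow H^1(X,\omega_X),\qquad \sigma\otimes\xi\mapsto\sigma\cup f^*\xi.
\end{equation}
Set $\tau_j=f^*dz_j$. The image of \eqref{eq:cupX} contains the Dolbeault classes $[\sigma\wedge\overline{\tau}_j]$ for all holomorphic $g$-forms $\sigma$ on $X$.

By Serre duality and Hodge symmetry, every linear functional on $H^1(X,\omega_X)$ has the form $[u]\mapsto\int_Xu\wedge\overline\eta$, where $\eta$ is a holomorphic $(g-1)$-form. Suppose that such a functional vanishes on the image of \eqref{eq:cupX}. Taking $\sigma=\tau_j\wedge\eta$ we find
\[
0=\int_X\sigma\wedge\overline\tau_j\wedge\overline\eta=\int_X\sigma\wedge\overline\sigma .
\]
Hence $\tau_j\wedge\eta=0$ for every $j$. As $f$ is generically finite, $\tau_1,\dots,\tau_g$ form a frame of $\Omega^1_X$ on a dense open set. Therefore $\eta=0$.
\end{proof}

\begin{lemma}\label{lem:der}
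Assume that the zero locus of $\fb$ has no divisorial component. If $h$ is a local section of $\fb$, then $\partial_1h,\dots,\partial_gh$ are local sections of $\J$.
\end{lemma}

\begin{proof}
Fix $j$ and let $\psi$ be the pullback to $Y$ of the $(g-1)$-form $\bigwedge_{i\ne j}dz_i$. Let $E$ be a component of $F$, with multiplicity $a=a_E\ge1$ and local equation $w$. By assumption $\dim\mu(E)\le g-2$, so $\psi$ pulls back to the zero form on $E$. Equivalently, $dw\wedge\psi$ is divisible by $w$. Writing $\mu^*h=w^au$ with $u$ regular, we see that
\[
\pm\mu^*(\partial_jh\,dz)=d(w^au)\wedge\psi=w^a\,du\wedge\psi+a\,w^{a-1}u\,dw\wedge\psi
\]
is divisible by $w^a$, as required.
\end{proof}

\subsection{Proof of the Theorem}
We may suppose that $\fb\ne\OO_A$. The line bundle $L$ and all of its sections are pulled back from an ample line bundle on a quotient abelian variety \cite[\S3.3]{bl}. So, by Subsection \ref{subs:mult}(d), we may also suppose that $L$ is ample.

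For $c<1$, Nadel vanishing and Subsection \ref{subs:mult}(b) show that Lemma \ref{lem:kollar} applies to $\J(\fb^c)$. Hence this ideal is trivial, and $\lct(\fb)\ge1$. If the base locus has a divisorial component, equality holds by Subsection \ref{subs:mult}(c).

Suppose now that there is no divisorial component. Let $s\in H^0(A,L\otimes\J)\subset H^0(A,L)$, and write $s=s_\alpha e_\alpha$ in the frames of Subsection \ref{subs:cup}(b). Each $s_\alpha$ is a section of $\fb$, so by Lemma \ref{lem:der} the $(\partial_js_\alpha)e_\alpha$ are local sections of $L\otimes\J$. Differentiating the relation $s_\alpha=\gamma_{\alpha\beta}s_\beta$ gives
\[
\frac{\partial_j\gamma_{\alpha\beta}}{\gamma_{\alpha\beta}}\,s=(\partial_js_\alpha)\,e_\alpha-(\partial_js_\beta)\,e_\beta .
\]
The left side represents $s\cup\xi_j$, and the right side is a coboundary with values in $L\otimes\J$. Since the $\xi_j$ span $H^1(A,\OO_A)$, the map $m_{L\otimes\J}$ is zero. By Lemma \ref{lem:onto} it is surjective, so
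\[
H^1(A,L\otimes\J)=0 .
\]
Lemma \ref{lem:kollar} now gives $\J=\OO_A$, that is, $\lct(\fb)>1$. \qed

\subsection{Proof of the Corollary}
This reduction is the one used in \cite{par}. Let $G=\varphi_L(H)$, and let $\pi:A'\to A$ be the isogeny dual to the quotient of $\Pic^0A$ by $G$. Then $\pi_*\OO_{A'}=\bigoplus_{P\in G}P$, and $\pi^*P$ is trivial for $P\in G$. By the projection formula, $H^0(A',\pi^*L)$ is spanned by the pullbacks of the sections of the line bundles $L\otimes P$ with $P\in G$. These line bundles are the translates $t_x^*L$ with $x\in H$, so $\fb_{\pi^*L}=\fa\cdot\OO_{A'}$. In view of Subsection \ref{subs:mult}(d), the Corollary is the Theorem applied to $\pi^*L$. \qed

\end{document}
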